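# A short proof of the length bounds for minimal linear codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Wu and Cao proved that minimal $[n,k]_q$ codes exist exactly when $n\ge n(k;q)$, where $q(k-1)<n(k;q)\le (q-1)\binom k2+k$. We prove this directly from the definition, with one paragraph for each bound. Our lower-bound argument splits the coordinates into $q+1$ sets of size at least $k-1$. It therefore also gives the stronger bound $n(k;q)\ge(q+1)(k-1)$ of Alfarano, Borello, Neri and Ravagnani, without the polynomial method on which the earlier proofs of that bound rely.

## 1. The theorem and its history

An $[n,k]_q$ code is a $k$-dimensional subspace $C\subseteq\mathbb F_q^n$. The *support* of a word $y$ is $\operatorname{supp}y=\{i:y_i\ne0\}$, and its *weight* is $\operatorname{wt}y=|\operatorname{supp}y|$. A nonzero word $y\in C$ is *minimal* if the only words of $C$ with support contained in $\operatorname{supp}y$ are the multiples of $y$. The code is *minimal* if all its nonzero words are minimal.

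**Theorem 1.** *For every prime power $q$ and every $k\ge1$, there is a positive integer $n(k;q)$ such that a minimal $[n,k]_q$ code exists if and only if $n\ge n(k;q)$. It satisfies*

$$(q+1)(k-1)\;\le\; n(k;q)\;\le\;(q-1)\binom k2+k .$$

*In particular, $n(k;q)>q(k-1)$ and $n(2;q)=q+1$.*

With the weaker lower bound $n(k;q)>q(k-1)$, this is the main result of Lu, Wu and Cao [1, Theorems 1.3 and 1.4, Corollary 1.5].

### Previous proofs

Lu, Wu and Cao first prove a geometric criterion: a code is minimal if and only if every hyperplane of $\mathbb F_q^k$ is spanned by the columns of a generator matrix that it contains. This criterion was found independently in [2] and [3]. Point sets with this property are called *strong* (or *cutting*) *blocking sets*.

- **The upper bound** comes from the "tetrahedron", the union of the lines joining $k$ independent points. See [1], [2], and the references in [5] for earlier appearances. It is verified by finding $k-1$ independent points of the set in each hyperplane and applying the criterion. The shortest version I know is [2, Theorem 5.3].

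- **The bound $n>q(k-1)$** is proved in [1] by applying the criterion to all hyperplanes and double counting their incidences with the columns. The bound also appears in [2] and [3].

- **The bound $n\ge(q+1)(k-1)$** is due to Alfarano, Borello, Neri and Ravagnani [4, Theorem 2.14], who use the polynomial method. The simplest earlier proof I know is by Héger and Nagy [5, §3.1]. It invokes the Jamison–Brouwer–Schrijver theorem [6, 7], itself proved with polynomials: a set meeting all affine hyperplanes of $\mathbb F_q^N$ has at least $N(q-1)+1$ points. The derivation in [8] also rests on that theorem.

Sharper estimates are known by other methods. For fixed $q$ and $k\to\infty$, the linear programming bound gives $n(k;q)\ge(c_q-o(1))(q+1)(k-1)$ with $c_q>1$ [8, 9]. Random constructions give $n(k;q)\le2(q+1)k$ [5, 8], and explicit constructions of length $O(qk)$ are known [10, 11].

### What is new

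The contribution is the proof; no new numerical bound on $n(k;q)$ is claimed.

1. The lower bound follows by applying minimality once, to a word of **maximum** weight. To my knowledge, this is the first proof of $n\ge(q+1)(k-1)$ for all $q$ and $k$ that uses neither polynomials nor the Jamison–Brouwer–Schrijver theorem. It also replaces the double count of [1].
2. The known construction for the upper bound is verified by the vanishing of $2\times2$ minors. Neither bound then needs the geometric criterion.

Comparing a heaviest word $y$ with the words $x-\lambda y$, as we do below, is the maximum-weight analogue of the residual step in the proof of the Griesmer bound. It appears in [12, Lemma 3.3] and [13, §5.2], where it is used to bound the length of a code from *above*. The new observation is that for a minimal word it bounds the length from *below*.

## 2. Proof of Theorem 1

**Lower bound.** Let $C$ be a minimal $[n,k]_q$ code. Let $y\in C$ have maximum weight, and let $Z$ be its set of zero positions. By minimality, restriction of $C$ to $Z$ has kernel $\mathbb F_q\,y$, so its image has dimension $k-1$. The sum of the rows of the reduced echelon basis of this image has a $1$ in each pivot position, so some $x\in C$ has at least $k-1$ nonzero entries in $Z$. For $\lambda\in\mathbb F_q$, put $S_\lambda=\{i\notin Z: x_i/y_i=\lambda\}$. By the choice of $y$,

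$$\operatorname{wt}y\;\ge\;\operatorname{wt}(x-\lambda y)\;\ge\;(k-1)+\operatorname{wt}y-|S_\lambda| .$$

Thus the $q+1$ disjoint sets $Z$ and $S_\lambda$ $(\lambda\in\mathbb F_q)$ each have at least $k-1$ elements, and $n\ge(q+1)(k-1)$.

**Upper bound.** Encode $u\in\mathbb F_q^k$ by the list $c(u)$ of the values at $u$ of the linear forms

$$X_i\quad(1\le i\le k),\qquad X_i+aX_j\quad(1\le i<j\le k,\ a\in\mathbb F_q^*).$$

This gives a code of dimension $k$ and length $(q-1)\binom k2+k$. Suppose that $\operatorname{supp}c(u)\subseteq\operatorname{supp}c(v)$ with $v\neq0$, and fix $j$ with $v_j\ne0$. Every linear form in at most two of the variables is a multiple of a listed form, so if it vanishes at $v$, it vanishes at $u$. Applying this to $v_jX_i-v_iX_j$ for each $i$ gives $u=(u_j/v_j)\,v$. Hence the code is minimal.

**Threshold.** Let $n(k;q)\geq 1$ be the least length of a minimal $k$-dimensional code; one exists by the construction above. Appending a zero to every word changes neither the dimension nor the supports, so every greater length also occurs. The inequality $n(k;q)>q(k-1)$ is trivial for $k=1$ and follows from the lower bound for $k\ge2$. For $k=2$, both bounds equal $q+1$. ∎

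This completes the proof. Nothing below is needed for it.

## 3. Comparison with earlier proofs

| Statement | Ingredients of earlier proofs | Ingredients here |
|---|---|---|
| Upper bound | The geometric criterion; a choice of $k-1$ points in each hyperplane; a proof that they are independent [1, 2] | The form $v_jX_i-v_iX_j$ vanishes at $v$ |
| $n>q(k-1)$ | Exclusion of zero columns; minimality of every word; a double count over $q^k-1$ vectors; an estimate of $\frac{q^k-1}{q^{k-1}-1}$ [1] | Minimality of one word; one weight comparison |
| $n\ge(q+1)(k-1)$ | The geometric criterion; the Jamison–Brouwer–Schrijver theorem; an inclusion-minimal affine blocking subset; a tangent hyperplane; a count in a pencil of hyperplanes [5] | The same argument as in the previous row, with no further step |

The earlier proofs in the first two rows are already elementary, and there we remove intermediate steps. The largest saving is in the third row, where a separate argument based on a substantial theorem is no longer needed.

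## 4. Complements

### 4.1 The geometric criterion

We did not use the criterion of [1, Theorems 3.2 and 3.3]. For completeness, we give the standard duality argument for it.

**Proposition 2.** *Let $d_1,\dots,d_n$ span $\mathbb F_q^k$, and let $C$ consist of the words $c(u)=(u\cdot d_1,\dots,u\cdot d_n)$. For $v\ne0$, let $V$ be the span of those $d_i$ that lie in $v^\perp$. Then*

$$c(v)\text{ is minimal}\iff\dim V=k-1\iff V=v^\perp .$$

*Proof.* The inclusion $\operatorname{supp}c(u)\subseteq\operatorname{supp}c(v)$ says exactly that $u\in V^\perp$. Since $c$ is injective and $v\in V^\perp$, the word $c(v)$ is minimal if and only if $\dim V^\perp=1$, that is, $\dim V=k-1$. As $V\subseteq v^\perp$, this is equivalent to $V=v^\perp$. ∎

### 4.2 One minimal word suffices

The proof of the lower bound establishes a more general statement, which is sharp for all parameters.

**Proposition 3.** *If some word $y$ of maximum weight in an $[n,k]_q$ code is minimal, then $\operatorname{wt}y\ge q(k-1)$ and $n\ge(q+1)(k-1)$. Both inequalities are attained for every $q$ and every $k\ge2$.*

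*Proof.* Section 2 used the minimality of $y$ only, and the $q$ sets $S_\lambda$ partition $\operatorname{supp}y$. This gives both inequalities.

For sharpness, encode $u\in\mathbb F_q^k$ by $k-1$ blocks of length $q+1$. The $i$th block consists of $u_k$ and the values $u_i+au_k$ for $a\in\mathbb F_q$. This encoding is injective. Every block contains a zero, so all weights are at most $q(k-1)$.

The word with $u=(0,\dots,0,1)$ has weight exactly $q(k-1)$, and its zeros are the positions with $a=0$. Any word vanishing at those positions has $u_1=\dots=u_{k-1}=0$. So this word is minimal. ∎

Any improvement of the lower bound, such as those in [8, 9], must therefore use more than the minimality of one heaviest word.

### 4.3 Higher codimension

Let $1\le s\le k-1$. A set $B$ of points of $\mathrm{PG}(k-1,q)$ is a *strong $s$-blocking set* if every subspace of codimension $s$ is spanned by the points of $B$ that it contains. The following bound is known as a consequence of the Jamison–Brouwer–Schrijver theorem, through the correspondence with affine blocking sets in [8]. The geometric form of our argument proves it directly.

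**Proposition 4.** *Every strong $s$-blocking set $B$ in $\mathrm{PG}(k-1,q)$ satisfies*

$$|B|\ge(k-s)\,\frac{q^{s+1}-1}{q-1}.$$

*Proof.* Put $r=k-s$. Among the $r$-dimensional subspaces of $\mathbb F_q^k$, choose $U$ containing the fewest points of $B$. It has a basis $b_1,\dots,b_r$ representing points of $B$. The $(r-1)$-dimensional subspace

$$W=\Big\{\sum_i a_ib_i:\ \sum_i a_i=0\Big\}$$

contains none of the $b_i$, so $U$ has at least $r$ points of $B$ outside $W$. By the choice of $U$, so does every $r$-dimensional subspace containing $W$. There are $(q^{s+1}-1)/(q-1)$ such subspaces, and they are pairwise disjoint outside $W$. ∎
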